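\documentclass[10pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\KS}{\textnormal{\textsc{Kemeny Score}}}

\title{The Time Complexity of Kemeny Aggregation with Three Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madarasi and Peters recently proved that Kemeny aggregation is NP-hard for three rankings.
Assuming the Exponential Time Hypothesis (ETH), we determine its time complexity up to a polylogarithmic factor in the exponent.
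We give a deterministic algorithm that optimally aggregates any three rankings of $N$ candidates in time $2^{O(N^{2/3}\log^3N)}$ and polynomial space.
We also prove that ETH excludes time $2^{o(N^{2/3}/\log N)}$, even when every candidate pair is split $2$-to-$1$.
For every fixed number of rankings greater than three, ETH excludes time $2^{o(N)}$.
Thus, under ETH, three is the only profile size for which the problem is both NP-hard and solvable in subexponential time.

\medskip\noindent\textbf{Keywords.}
Kemeny rank aggregation; three rankings; subexponential algorithm; Exponential Time Hypothesis; permutation median; feedback arc set in tournaments.
\end{abstract}

\section{Introduction}

A profile is a list of $q$ strict rankings of the same $N$ candidates.
The Kemeny objective of an aggregate order counts its disagreements with the profile, over all rankings and all candidate pairs.
The problem \KS{} asks whether the minimum of this objective is at most a given integer.

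For $q\leq2$, every input ranking is optimal.
The case $q=3$ was open from 2001 until Madarasi~\cite{Mad} and Peters~\cite{Pet} independently proved it NP-complete.
Hardness holds even for \emph{all-$2$-to-$1$} profiles, in which no pair is ordered unanimously~\cite[Theorem~1]{Mad}.
These results leave the running time largely undetermined.
The two reductions turn a graph on $n$ vertices into profiles on $\Theta(n^3)$ and $\Theta(n^5)$ candidates, so under the Exponential Time Hypothesis (ETH) they can exclude at most time $2^{o(N^{1/3})}$.
To our knowledge, no algorithm with running time $2^{o(N)}$ was known.
We improve both bounds and show that the correct exponent is $2/3$.

\begin{theorem}\label{thm:main}
The following statements hold for profiles of three rankings on $N$ candidates.
\begin{enumerate}
\item A Kemeny-optimal order can be computed deterministically in time $2^{O(N^{2/3}\log^3N)}$ and polynomial space.
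\item \KS{} is NP-complete and, unless ETH fails, cannot be decided in time $2^{o(N^{2/3}/\log N)}$, even on all-$2$-to-$1$ profiles.
\end{enumerate}
\end{theorem}

The algorithm also decides the associated winner, precedence, and recognition problems; see Corollary~\ref{cor:winner}.
It has no counterpart for larger profiles.

\begin{theorem}\label{thm:more}
Fix $q\geq4$. Unless ETH fails, \KS{} with $q$ rankings cannot be decided in time $2^{o(N)}$.
\end{theorem}

For even $q$, Theorem~\ref{thm:more} follows from known reductions.
The odd case uses a new reduction of linear size for five rankings.

The algorithm guesses a short description of an optimal order, which leaves some candidates undecided between distant positions.
Optimality restricts how these pairs of positions can cross, and the restriction yields a balanced separator.
For three rankings, the interaction between the two sides of the separator is determined by a small table, so the sides can be solved independently.
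The reduction represents each graph vertex by two candidates that choose opposite halves of the aggregate.
Most comparisons among these candidates then cancel exactly and need not be outweighed by large blocks.

\paragraph{Relation to prior work.}
The rule is due to Kemeny~\cite{Kem}, and its NP-hardness to Bartholdi, Tovey, and Trick~\cite{BTT}.
Hardness was proved for even $q\geq4$ in~\cite{DKNS,BBD} and for odd $q\geq7$ in~\cite{Bach}.
Dynamic programming over subsets takes time $2^NN^{O(1)}$ for fixed $q$~\cite{Betz}.
Karpinski and Schudy~\cite{KaS} obtained time $2^{O(\sqrt k)}N^{O(1)}$ for optimal score $k$, which can have order $N^2$ already for three rankings.
They also proved a matching ETH bound for general weighted tournaments.

Our reduction uses blocks of interchangeable candidates as in Conitzer~\cite{Con}.
From~\cite{Mad,Pet} it takes the idea of a candidate that chooses between two distant gadgets, each with several optimal orders.
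In the algorithm, estimating insertion costs from a guessed summary follows approximation schemes for dense arrangement problems~\cite{AFK}.
The reweighting argument in Lemma~\ref{lem:prediction} is of the kind used for regularity and multicalibration~\cite{TTV,HKRR}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation.
Sections~\ref{sec:algorithm} and~\ref{sec:reduction} prove the two parts of Theorem~\ref{thm:main} and can be read independently.
Section~\ref{sec:consequences} treats the related decision problems and proves Theorem~\ref{thm:more}.

\section{Preliminaries}\label{sec:prelim}

We identify an order of the candidate set $\cC$ with a bijection from $\cC$ to the set $[N]=\{1,\dots,N\}$ of \emph{positions}.
A statement in square brackets denotes its truth value in $\{0,1\}$.
For a profile $(\pi_1,\dots,\pi_q)$, write $\K(\sigma)$ for the Kemeny objective, or \emph{cost}, of an order $\sigma$, and put
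\[
s_r(u,v)=\operatorname{sgn}\bigl(\pi_r(v)-\pi_r(u)\bigr),
\qquad
w(u,v)=\sum_{r=1}^qs_r(u,v).
\]
Placing $v$ before $u$ instead of $u$ before $v$ adds the \emph{margin} $w(u,v)$ to the cost of this pair.
We write $u\to v$ if $w(u,v)>0$.
On an all-$2$-to-$1$ profile, $\K(\sigma)$ is therefore a constant plus the number of backward majority arcs.

If $\sigma(u)<\sigma(v)$, then exchanging $u$ and $v$ changes the cost by
\begin{equation}\label{eq:swap}
w(u,v)+\sum_{z:\ \sigma(u)<\sigma(z)<\sigma(v)}\bigl(w(u,z)-w(v,z)\bigr).
\end{equation}
Hence every optimal order places $v$ before $u$ if $v\to u$ and $w(v,z)\geq w(u,z)$ for all $z$.
In particular, optimal orders respect unanimous pairs.

A \emph{block} is a set of candidates that is consecutive in every ranking and on which the majority relation is a linear order.
The next lemma is standard~\cite{Con}; the averaging proof is taken from~\cite{Pet}.

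\begin{lemma}\label{lem:blocks}
Given disjoint blocks, some optimal order lists each of them consecutively and in its majority order.
\end{lemma}

\begin{proof}
In an optimal order, move each block to the place of an independently and uniformly chosen member, and sort it internally.
This minimizes the cost inside the blocks and preserves the expected total cost of all other pairs.
\end{proof}

ETH asserts that there is $\delta>0$ such that $3$-SAT on $n$ variables cannot be decided in time $O(2^{\delta n})$.
It implies that the independence number $\alpha(F)$ of an $n$-vertex graph $F$ of maximum degree at most $3$ cannot be computed in time $2^{o(n)}$~\cite{IPZ,JS}.
This problem is also NP-hard, and it is the source of all our reductions.

\section{The three-ranking algorithm}\label{sec:algorithm}

This section proves Theorem~\ref{thm:main}(i).
Fix three rankings and an arbitrary optimal order $\sigma$, and assume that $N$ exceeds a sufficiently large constant.
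Put $d=\lceil N^{1/3}\rceil$, and let $W$ be the power of two with $d^2\leq W<2d^2$.
Thus $\lceil N/W\rceil\leq d$.
All implied constants are absolute.

We first construct a probabilistic prediction of $\sigma$.
The next three subsections derive its structure from the optimality of $\sigma$, and the last turns this structure into a recursion.

\subsection{Predicting an optimal order}

A \emph{box} is a set of candidates obtained by intersecting one interval of each input ranking.
A \emph{prediction} $x$ assigns to each candidate $v$ a probability distribution $x_v$ on $[N]$.
For a box $B$ and intervals $P,Q\subseteq[N]$, define
\[
\mu(B,P,Q)=\sum_{v\in B}x_v(P)x_v(Q),
\qquad
\nu(B,P,Q)=\sum_{v\in B}[\sigma(v)\in P]\,x_v(Q).
\]

\begin{lemma}\label{lem:prediction}
From the profile alone, one can enumerate in time $2^{O(W\log^3N)}$ and polynomial space a list of predictions, one of which has the following properties.
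\begin{enumerate}
\item If $x_v(t)>0$, then moving $v$ alone to a point between positions $t$ and $t+1$ of $\sigma$ increases the cost by at most $d$.
\item For every box $B$ and all intervals $P,Q$,
\[
\mu(B,P,Q)\leq2\nu(B,P,Q)+d,
\qquad
\nu(B,P,Q)\leq2\mu(B,P,Q)+d.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find such a prediction that can be computed in polynomial time from the profile and $O(W\log^3N)$ additional bits.

Put $F_v(t)=\sum_{u:\,\sigma(u)\leq t}w(v,u)$.
The move in (i) changes the cost by $F_v(t)-F_v(\sigma(v))$, so $\sigma(v)$ minimizes $F_v$.
Let $L=\lceil\log_2N\rceil$ and $k=\lfloor d/(12L)\rfloor$.
For each $0\leq j<L$, cut each ranking into consecutive pieces of length $2^j$, the last possibly shorter.
For each piece, sort the $\sigma$-positions of its members and record every $k$th one.
This records at most $3LN/k=O(W\log^2N)$ positions.
For every piece and every $t$, the record determines the number of members with $\sigma$-position at most $t$, up to an error of $k$.

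In each ranking, $\cC\setminus\{v\}$ is a disjoint union of at most $L$ pieces, each entirely before or entirely after $v$.
The record therefore gives estimates $\widetilde F_v$ with $|\widetilde F_v-F_v|\leq3Lk\leq d/4$.
The set
\[
\{t:\widetilde F_v(t)\leq\min\widetilde F_v+d/2\}
\]
contains $\sigma(v)$, and each of its members satisfies $F_v(t)\leq F_v(\sigma(v))+d$.
Start with $x_v$ uniform on this set.
The updates below preserve its support and hence preserve (i).

A \emph{test} consists of an interval $P$ and a set $X=\{v\in B:x_v(Q)\geq\theta\}$, where $B$ is a box, $Q$ is an interval, and $\theta\in[0,1]$.
Put
\[
a=|\{v\in X:\sigma(v)\in P\}|,
\qquad
b=\sum_{v\in X}x_v(P).
\]
If $a>2b+d$, double $x_v(t)$ for all $v\in X$ and $t\in P$, and renormalize.
If $b>2a+d$, halve these values and renormalize.
The quantity $-\sum_v\ln x_v(\sigma(v))$ is nonnegative and initially at most $N\ln N$.
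The two updates change it by
\[
-a\ln2+\sum_{v\in X}\ln\bigl(1+x_v(P)\bigr)\leq b-\frac a2
\quad\text{and}\quad
a\ln2+\sum_{v\in X}\ln\Bigl(1-\frac{x_v(P)}2\Bigr)\leq a-\frac b2,
\]
respectively.
In either case it falls by more than $d/2$.
After $O(W\log N)$ updates, every test therefore satisfies $a\leq2b+d$ and $b\leq2a+d$.
Integrating these inequalities over $\theta\in[0,1]$ gives (ii).

In an update, $\theta$ may be taken to equal $x_u(Q)$ for some candidate $u$, so the update is specified by $O(\log N)$ bits.
The nonzero unnormalized weights are powers of two of polynomial bit length.
\end{proof}

Fix a prediction with these properties.
Taking $Q=[N]$ in (ii) gives, for every interval $P$,
\begin{equation}\label{eq:load}
\sum_vx_v(P)\leq2|P|+d.
\end{equation}

\subsection{Crossing bundles}

For intervals $P,Q$, write $P<Q$ if every position in $P$ precedes every position in $Q$.
A \emph{bundle} is a triple $A=(B,P,Q)$, where $B$ is a box and $P<Q$ are its \emph{left} and \emph{right} intervals.
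Its \emph{mass} is $\mu(B,P,Q)$.
A \emph{subbundle} is a bundle obtained by shrinking $B$, $P$, and $Q$.

Two bundles are \emph{separated} if their four intervals are disjoint and each ranking places one of their boxes entirely before the other.
The values $s_r(A,A')$ and $w(A,A')$ are then defined by taking any one candidate from each box.
Put $c=3^{-35}$ and $D=18d/c$, and call a bundle \emph{heavy} if its mass is at least $D$.

\begin{lemma}\label{lem:separate}
Any list of at most six heavy bundles has pairwise separated subbundles, each retaining at least a fraction $c$ of the original mass.
\end{lemma}

\begin{proof}
View a bundle as the set of triples $(v,p,p')\in B\times P\times Q$, with weights $x_v(p)x_v(p')$.
Separating two bundles requires seven comparisons of a coordinate of the first with a coordinate of the second: three for ranks and four for positions.
For one comparison, take weighted medians of the two coordinates.
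In the bundle with the smaller median, keep the part strictly below that median, and in the other keep the part strictly above its median; break ties arbitrarily.
By~\eqref{eq:load}, a single coordinate value carries mass at most $3d$.
A bundle of mass at least $18d$ thus retains at least a third of it.
Each bundle is cut at most $35$ times.
\end{proof}

Separated bundles $A=(B,P,Q)$ and $A'=(B',P',Q')$ with $P<P'$ \emph{cross} if $P<P'<Q<Q'$.
In that case put $\eps(A,A')=\eps(A',A)=-w(A,A')$.
If they do not cross, put $\eps(A,A')=\eps(A',A)=0$.

\begin{lemma}\label{lem:cross}
Let $A_1,A_2,A_3$ be pairwise separated bundles of mass at least $18d$, and write $\eps_{ij}=\eps(A_i,A_j)$.
If $A_2$ crosses both $A_1$ and $A_3$, then $A_1$ crosses $A_3$, the values $\eps_{12},\eps_{23},\eps_{13}$ belong to $\{-1,1\}$, and
\[
\eps_{13}=\eps_{12}\eps_{23}.
\]
\end{lemma}

\begin{proof}
Write $A_i=(B_i,P_i,Q_i)$ and $k=6d$.
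By Lemma~\ref{lem:prediction}(ii), at least $k$ members $v$ of $B_i$ have $\sigma(v)\in P_i$ and $x_v(Q_i)>0$.
The same holds with $P_i$ and $Q_i$ exchanged.
If two of the bundles cross, then pairs between their boxes occur in both orientations in $\sigma$.
These pairs are not unanimous, so the corresponding $\eps_{ij}$ is $\pm1$.

Choose signs $z_1,z_2,z_3\in\{-1,1\}$.
Move $k$ such members of $B_i$ from $P_i$ to $Q_i$ if $z_i=1$, and from $Q_i$ to $P_i$ if $z_i=-1$.
The target of $v$ is a real point in $(t,t+1)$, where $t$ lies in the destination interval and $x_v(t)>0$; all targets are distinct.
The total change in cost is the sum of the changes caused by the individual moves, which is at most $3kd$, plus one correction for each pair of moved candidates.
If $u$ moves from $a$ to $b$ and $v$ moves from $a'$ to $b'$, this correction is
\[
w(u,v)\bigl([b>b']-[b>a']-[a>b']+[a>a']\bigr).
\]
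It vanishes unless $\{a,b\}$ and $\{a',b'\}$ interlace.
It equals $-w(u,v)$ when $a<a'<b<b'$, and it changes sign when either move is reversed.

For candidates from different boxes $B_i,B_j$, the correction is therefore $z_iz_j\eps_{ij}$.
For candidates from one box with $\sigma(u)<\sigma(v)$, it is $0$ or $-w(u,v)$.
This is at most $1$, because $\sigma$ respects unanimous pairs.
Optimality gives
\[
0\leq3kd+3\binom k2+k^2\sum_{i<j}z_iz_j\eps_{ij}
<k^2\Bigl(2+\sum_{i<j}z_iz_j\eps_{ij}\Bigr).
\]
For $z_1=-\eps_{12}$, $z_2=1$, and $z_3=-\eps_{23}$, this says that $\eps_{12}\eps_{23}\eps_{13}>0$.
\end{proof}

\subsection{A balanced separator}

Given a partition of $[N]$ into $m$ intervals, place the intervals in order at the vertices of a convex polygon.
The \emph{heavy graph} of the partition joins $P<Q$ by a segment when $(\cC,P,Q)$ is heavy.
Two segments cross when they have four distinct endpoints and intersect.

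\begin{lemma}\label{lem:polygon}
The heavy graph has at most $5m$ edges.
If $m\geq3$, then the polygon can be dissected by diagonals, none crossed by an edge, so that the following holds in every face with at least four vertices: the edges that are diagonals of the face pairwise intersect and cover all its vertices.
\end{lemma}

\begin{proof}
Call two edges adjacent if they cross.
By Lemmas~\ref{lem:separate} and~\ref{lem:cross}, two distinct edges at distance at most $4$ under this adjacency have crossing subbundles.
Hence they cross or share an endpoint.
Suppose that $e_1,\dots,e_5$ is a shortest path.
Then each of $e_4,e_5$ shares an endpoint with both $e_1$ and $e_2$.
They are thus sides of the quadrilateral with diagonals $e_1,e_2$ and cannot cross, a contradiction.
It follows that any two edges in one component of the adjacency relation intersect.

Take a maximal family of mutually noncrossing diagonals that are crossed by no edge.
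In a face with at least four vertices, every diagonal is crossed by an edge, so the face contains a component with at least two edges.
The relative interiors of these edges have connected union.
An edge crossing a side of their convex hull would meet this union and belong to the component, which is impossible.
By maximality, the hull is the entire face.
The component therefore covers all vertices of the face.
Each diagonal of the face meets the connected union, so the component also contains every edge that is such a diagonal.

Number the vertices of a face cyclically from $1$ to $f$.
Two diagonals with the same endpoint sum modulo $f$ are disjoint, so at most $f$ edges are diagonals of this face.
The face sizes sum to at most $3m$, and the faces have at most $2m$ distinct sides.
This gives the edge bound, which is trivial for $m\leq2$.
\end{proof}

\begin{lemma}\label{lem:separator}
For every $U\subseteq[N]$ with $|U|\geq100W$, there is a partition of $[N]$ into possibly empty intervals $P_1<\dots<P_5$ such that
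\begin{equation}\label{eq:balance}
|U|/10\leq|U\cap(P_2\cup P_4)|\leq|U|/2
\end{equation}
and $\mu(\cC,P_i,P_j)=O(W)$ whenever $i-j$ is odd.
\end{lemma}

\begin{proof}
At level $j\geq0$, partition $[N]$ into $m_j$ consecutive intervals of length $2^jW$, the last possibly shorter.
Stop when one interval remains.
Then $\sum_jm_j=O(d)$.
Call the intervals at level $0$ \emph{slabs}, and call a pair of distinct intervals at one level \emph{light} if it is not an edge of that level's heavy graph.

Every light pair of slabs is contained in a coarsest light pair.
The parents of such a pair either coincide or form an edge.
By Lemma~\ref{lem:polygon}, there are at most $21m_{j+1}$ such pairs at level $j$.
All light pairs of slabs together therefore have mass $O(dD)=O(W)$.
By~\eqref{eq:load}, the pairs containing any fixed slab also have total mass $O(W)$.
It now suffices to find a union $I$ of at most two intervals of slabs such that $|U|/10\leq|U\cap I|\leq|U|/2$ and every edge leaving $I$ meets one of four fixed slabs.

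Give a slab $P$ weight $|P\cap U|/|U|\leq0.01$, and take the dissection from Lemma~\ref{lem:polygon} at level $0$.
Its faces form a tree, so there is a face each of whose sides cuts off weight at most $1/2$, endpoints excluded.
If some side cuts off weight at least $0.1$, let $I$ consist of the slabs that it cuts off.

Otherwise the face has $f\geq4$ vertices.
Number them $1,\dots,f$ from left to right, and list the edges that are its diagonals as $(a_1,b_1),\dots,(a_k,b_k)$ in lexicographic order, with $a_i<b_i$.
Since these edges pairwise intersect, both sequences are nondecreasing and $a_k\leq b_1$.
Since they cover the vertices, $a_1=1$, $b_k=f$, $b_1\leq a_k+1$, and both sequences increase in steps of at most one.

Let $I_i$ consist of all slabs from $a_1$ to $a_i$ and from $b_1$ to $b_i$, including those that are not vertices of the face.
Its weight starts at no more than $0.02$, ends at no less than $0.8$, and grows by at most $0.22$ per step.
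Some $I_i$ thus has weight between $0.1$ and $0.5$.
Consider an edge avoiding $a_1,a_i,b_1,b_i$.
If it is $(a_j,b_j)$, then both ends lie in $I_i$ when $j<i$, and neither does when $j>i$.
Any other edge lies within the boundary arc spanned by one side of the face, so it does not leave $I_i$ either.
\end{proof}

\subsection{Alternation in the input rankings}

Candidates choosing between $P_2$ and $P_4$ still interact with candidates choosing between $P_1$ and $P_3$.
The next lemma shows that, apart from a small mass, these two kinds rarely alternate in any ranking.
This is the step that depends essentially on having only three rankings.

\begin{lemma}\label{lem:alternation}
Let $P_1<P_2<P_3<P_4$ be intervals and let $r\in\{1,2,3\}$.
The ranking $\pi_r$ can be cut into $O(d)$ intervals $B$ such that
\[
\sum_B\min\{\mu(B,P_1,P_3),\,\mu(B,P_2,P_4)\}=O(W).
\]
\end{lemma}

\begin{proof}
We may assume that $\mu(\cC,P_2,P_4)>54W/c$, since otherwise one interval suffices.
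Using~\eqref{eq:load}, partition $P_2$ into $P^-<P^0<P^+$ so that each bundle $R^\pm=(\cC,P^\pm,P_4)$ has mass between $18W/c$ and $18W/c+3d$.
It suffices to prove the assertion with $P^0$ in place of $P_2$.

Cut $\pi_r$ into at most $d$ pieces of at most $W$ candidates.
We claim that no piece contains disjoint intervals $B_1,B_2,B_3,B_4$, in this order, for which all four bundles
\[
A_1=(B_1,P_1,P_3),\quad A_2=(B_2,P^0,P_4),\quad
A_3=(B_3,P_1,P_3),\quad A_4=(B_4,P^0,P_4)
\]
are heavy.
Suppose otherwise.
Replace these bundles and $R^-,R^+$ by the subbundles given by Lemma~\ref{lem:separate}, keeping their names.
Each of $A_1,A_3$ crosses each of $A_2,A_4,R^-,R^+$, so all six cross pairwise by Lemma~\ref{lem:cross}.
Each of $R^\pm$ has mass at least $18W$.
Hence more than $2W$ members of its box have their $\sigma$-position in its left interval.

Fix $A\in\{A_1,A_3\}$ and $A'\in\{A_2,A_4\}$.
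The left intervals occur in the order $A,R^-,A',R^+$ and precede all right intervals.
Lemma~\ref{lem:cross} gives
\begin{equation}\label{eq:signs}
w(A,R^-)\,w(A',R^-)=w(A,A')=-w(A,R^+)\,w(A',R^+),
\end{equation}
where every margin is $\pm1$.
Suppose that the two rankings other than $\pi_r$ agree on $A,A'$.
Choose candidates $u,v$ according to their $\sigma$-positions as follows.
\begin{itemize}[itemsep=1pt]
\item If both rankings place $A'$ first, then $w(A,R^-)\neq w(A',R^-)$ by~\eqref{eq:signs}.
Take $u$ from $A$ and $v$ from $A'$, each in the left interval of its bundle.
\item If both place $A$ first, then $w(A,R^+)\neq w(A',R^+)$.
Take $u$ from $A'$ in its left interval and $v$ from $A$ in its right interval.
\end{itemize}
In both cases $\sigma(u)<\sigma(v)$, the two other rankings place $v$ before $u$, and more than $2W$ candidates $z$ between $u$ and $v$ in $\sigma$ satisfy $w(u,z)\neq w(v,z)$.
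For $z$ outside the piece, $s_r(u,z)=s_r(v,z)$, so $w(u,z)-w(v,z)$ is either $0$ or at most $-2$.
For each of the at most $W$ candidates $z$ in the piece, this difference is at most $2$.
Since $w(u,v)<0$, expression~\eqref{eq:swap} is negative, contradicting optimality.

The two other rankings thus disagree, and $w(A,A')=s_r(A,A')$ for all four choices of $A,A'$.
Consequently, $\eps_{12}=\eps_{14}=\eps_{34}=-1$ and $\eps_{23}=1$.
This contradicts the identity $\eps_{12}\eps_{23}=\eps_{13}=\eps_{14}\eps_{34}$ from Lemma~\ref{lem:cross} and proves the claim.

Now scan each piece from left to right.
End its first interval $B$ as soon as $(B,P_1,P_3)$ is heavy, end the second as soon as $(B,P^0,P_4)$ is heavy, and continue alternately.
By the claim, this produces at most four intervals.
In each of them, one of the two masses is at most $D+1$.
The total is $O(dD)=O(W)$.
\end{proof}

\subsection{The recursion and proof of the upper bound}

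Given a partition $P_1<\dots<P_5$ of $[N]$, let $\iota(v)$ be the index with $\sigma(v)\in P_{\iota(v)}$.
Let $\lambda_0(v)$ be the smallest index $j$ maximizing $x_v(P_j)$.

\begin{lemma}\label{lem:split}
For the partition in Lemma~\ref{lem:separator}, one can change $O(W)$ values of $\lambda_0$ to obtain a labeling $\lambda$, and cut each ranking into $O(d)$ intervals, called \emph{segments}, so that the following hold.
\begin{enumerate}
\item Every candidate satisfies $\lambda(v)\equiv\iota(v)\pmod2$.
\item No segment contains both a candidate $u$ with $\{\lambda(u),\iota(u)\}=\{2,4\}$ and a candidate $v$ with $\{\lambda(v),\iota(v)\}$ equal to $\{1,3\}$ or $\{3,5\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\{\lambda_0(v),\iota(v)\}$ the type of $v$.
To correct $v$ means to set $\lambda(v)=\iota(v)$.
Since $x_v(P_{\lambda_0(v)})\geq1/5$, the number of candidates of type $\{i,j\}$ in a box $B$ is at most
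\[
5\nu(B,P_i,P_j)+5\nu(B,P_j,P_i)\leq20\mu(B,P_i,P_j)+10d.
\]
By Lemma~\ref{lem:separator}, $O(W)$ corrections give (i).
Next apply Lemma~\ref{lem:alternation} to each ranking, once with $P_1,\dots,P_4$ and once with $P_2,\dots,P_5$.
In each resulting interval, correct all candidates of the type attaining the minimum in that lemma.
This takes $O(W+d^2)=O(W)$ corrections.
The common refinement of the two partitions of each ranking satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
A \emph{task} consists of sets $X\subseteq\cC$ and $U\subseteq[N]$ of equal size, integer placement costs $p(v,t)$, and a list of \emph{quotas} $(S,P,k)$.
A solution is a bijection $\tau:X\to U$ that, for every quota, maps exactly $k$ members of $S\cap X$ into $P$.
Its value is the Kemeny cost of the pairs within $X$ plus $\sum_{v\in X}p(v,\tau(v))$.
The initial task has $X=\cC$, $U=[N]$, zero placement costs, and no quotas.

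If $|U|<100W$, try all bijections.
Otherwise enumerate all partitions $P_1,\dots,P_5$ satisfying~\eqref{eq:balance}, all labelings $\lambda$ and segmentations within the size bounds of Lemma~\ref{lem:split}, and all \emph{tables} of prescribed values for
\[
|\{v\in X\cap S:\lambda(v)=j,\ \tau(v)\in P_i\}|
\qquad(S\text{ a segment},\ 1\leq i,j\leq5).
\]
The table determines whether $\tau$, in place of $\sigma$, satisfies conditions (i) and (ii) of Lemma~\ref{lem:split} on $X$.
Keep only tables for which it does.
Let $X_0$ and $X_1$ consist of the members of $X$ with even and odd labels, respectively.
Put $U_0=U\cap(P_2\cup P_4)$ and $U_1=U\setminus U_0$, and discard the choice unless $|X_0|=|U_0|$.

A bijection with this table maps $X_0$ onto $U_0$ and $X_1$ onto $U_1$.
Up to a constant, the pairs between $X_0$ and $X_1$ cost
\begin{equation}\label{eq:between}
\sum_{u\in X_0}\sum_{v\in X_1}w(u,v)\Bigl([\tau(v)\in P_1]+[\tau(u)\in P_4]\,[\tau(v)\in P_3]\Bigr).
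\end{equation}
Put $a_u=[\tau(u)\in P_4]-[\lambda(u)=4]$ and $b_v=[\tau(v)\in P_3]-[\lambda(v)=3]$.
Then~\eqref{eq:between} is the sum of a constant, explicitly computable placement costs, and
\[
\sum_{r=1}^3\sum_{u\in X_0}\sum_{v\in X_1}s_r(u,v)\,a_ub_v.
\]
By condition (ii), pairs within one segment of $\pi_r$ contribute nothing to the $r$th sum.
Between two distinct segments, $s_r$ is constant.
The expression thus depends only on the sums of the $a_u$ and of the $b_v$ over the segments, and the table determines these sums.

Create tasks on $(X_0,U_0)$ and $(X_1,U_1)$, adding the new placement costs to the old ones.
Impose each table entry as a quota on the task containing the corresponding label.
Also enumerate all ways to divide the number $k$ in each old quota between the two tasks.
Any two solutions of these tasks combine to a solution of the parent task, whose value is the sum of their values plus a constant independent of the two solutions.
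Solve both tasks recursively and evaluate the combination.
Return the best combination over all choices, or report failure if none is found.

We claim that if $\sigma|_X$ is a solution of a task, then the procedure returns a solution of no greater value.
Indeed, one choice consists of the data from Lemma~\ref{lem:split} and the table and quota divisions of $\sigma|_X$.
For this choice, $\sigma|_{X_0}$ and $\sigma|_{X_1}$ solve the two smaller tasks, and the claim follows by induction.
In particular, the initial task returns an optimal order.

By~\eqref{eq:balance}, the recursion has depth $O(\log N)$, so every task has $O(d\log N)$ quotas.
Each task enumerates $N^{O(W)}$ choices or bijections.
The recursion therefore takes time $2^{O(W\log^2N)}$ and polynomial space, whichever prediction is used.
Run it for every prediction listed in Lemma~\ref{lem:prediction} and return the best order found.
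Since $W=O(N^{2/3})$, this gives the stated bound.
\end{proof}

\section{The three-ranking reduction}\label{sec:reduction}

This section proves Theorem~\ref{thm:main}(ii).
We first arrange the source graph into small groups with few links between them.
We then encode the graph by candidates called movers and build a scaffold that offers each mover two locations.
The last two subsections define the three rankings and determine their optimal score.

\subsection{Source problem}

A \emph{$d$-layout} of a graph $G$ partitions its vertex set $V$ into nonempty \emph{groups} $V_1,\dots,V_g$ of size at most $d$.
An initial run of the groups is called \emph{early}, and the other groups are \emph{late}.
The layout also specifies at most $d$ \emph{links}, each a pair of an early and a late group, that together cover all groups.
Each group must induce a disjoint union of paths.
The remaining edges must form a matching and join linked groups only.

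\begin{lemma}\label{lem:layout}
Let $F$ be an $n$-vertex graph of maximum degree at most $3$ without isolated vertices.
In polynomial time, one can compute a graph $G$, a $d$-layout of $G$ with $d=O(\sqrt{n\log n})$, and the number $\alpha(G)-\alpha(F)$.
\end{lemma}

\begin{proof}
Replace each vertex by a five-vertex path, attaching its edges to distinct vertices among the first, third, and fifth.
Such a path contributes three vertices to an independent set only by using all three attachment vertices, and it can contribute two while using none.
The independence number thus increases by $2n$.
Choose $a$ with $4n\leq2^a<8n$, and give the attachment vertices of the $i$th path the \emph{rows} $4i,4i+1,4i+2$, where $0\leq i<n$.

The Bene\v s network has layers $0,\dots,2a$, each with one node in every row $0,\dots,2^a-1$.
A node is joined to two nodes of the next layer: the one in the same row, and the one whose row differs in a single bit determined by the layer.
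Every permutation of the rows can be routed from the first layer to the last by node-disjoint paths with one node per layer, and the paths can be found in polynomial time~\cite{Ben,Lei}.
Orient each original edge and route it from the row of its tail to the row of its head.
Subdivide it with two consecutive new vertices for each internal node of its route.
Each such double subdivision increases the independence number by one~\cite{Pol}.

Let $b\geq4$ be a power of two with $b=\Theta(\sqrt{a2^a})$.
Identify layers $0$ and $2a$, and put the five-vertex paths in this layer.
Group the vertices by layer and by the value $\lfloor\text{row}/b\rfloor$, keeping each five-vertex path together.
There are $O(b)$ nonempty groups.
Each has at most $2b$ vertices and has edges to at most four other groups.
Take these adjacencies as links, and call the groups in even layers early.
\end{proof}

Fix a graph $G$ with a $d$-layout.
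We construct an all-$2$-to-$1$ profile on $O(d^3)$ candidates whose optimal score determines $\alpha(G)$.

\subsection{The movers}

Each vertex $v$ has two candidates $v^0,v^1$, called \emph{movers}.
Let $E_i$ be the set of movers of $V_i$, let $E=\bigcup_iE_i$, and put $m=|E|$.
Since there are at most $2d$ groups, $m\leq4d^2$.
Assign each vertex to one link of its group, using the link of its matching edge if it has one.
For a link $\ell$, let $X_\ell$ and $Y_\ell$ list the movers of its assigned early and late vertices, respectively.
In these lists, the movers of each vertex are consecutive, matched vertices come first, and matched partners occur in the same order.

Two vertices \emph{alternate} in an order if their movers occur in the pattern $uvuv$.
Define three orders of $E$ as follows.
\begin{itemize}[itemsep=1pt]
\item Let $\rho_1=X_1Y_1X_2Y_2\cdots$.
\item The order $\rho_2$ lists the links in reverse.
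Within link $\ell$, it merges the reversals of $X_\ell$ and $Y_\ell$ so that the ends of each matching edge alternate in four consecutive positions and the movers of each unmatched vertex stay consecutive.
\item The order $\rho_3$ lists $E_g,\dots,E_1$.
Within a group, it lists the paths one after another, using the pattern $v_1\,v_2v_1\,v_3v_2\cdots v_kv_{k-1}\,v_k$ for a path $v_1\cdots v_k$.
\end{itemize}
Thus the ends of each edge alternate in exactly one of the orders.
In all other cases, both movers of one vertex precede both movers of the other.
The orders $\rho_1,\rho_2$ agree only on some pairs from $X_\ell\times Y_\ell$, and $\rho_3$ reverses these pairs.
Hence every mover pair is split $2$-to-$1$, and
\begin{equation}\label{eq:mover-margin}
w(e,f)=-1\qquad\text{if $e\in E_i$, $f\in E_j$, $i<j$, and $e,f$ belong to different links}.
\end{equation}

The \emph{home order} sorts the vertices by increasing group index and, within a group, by $\rho_1$.
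For $z\in\{0,1\}^V$, let $\tau_z$ list the movers $v^{z_v}$ in home order and then the movers $v^{1-z_v}$ in home order.

\begin{lemma}\label{lem:movers}
The superscripts in $\rho_1,\rho_2,\rho_3$ can be assigned so that the cost of $\tau_z$ is a constant plus
\[
2\sum_{uv\text{ edge of }G}z_uz_v+\sum_{v\in V}\gamma_vz_v,
\]
where each $\gamma_v$ is an odd integer with $|\gamma_v|\leq7$.
\end{lemma}

\begin{proof}
The pair $v^0,v^1$ costs a constant plus $\pm z_v$.
If $u$ precedes $v$ in home order, then the four pairs between their movers cost a constant plus $\sum_rs_r(u^{1-z_u},v^{z_v})$.
The $r$th term is constant unless $u,v$ alternate in $\rho_r$.
In that case, it has one sign at three points of $\{0,1\}^2$ and the other sign at the fourth.
Its coefficient of $z_uz_v$ is then $\pm2$, and its linear coefficients belong to $\{0,\pm2\}$.
Exchanging $v^0$ and $v^1$ in $\rho_r$ reverses the sign of the quadratic coefficient.

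Make these coefficients positive by proceeding along each path in $\rho_3$.
Treat each matching edge separately in $\rho_2$, making the same exchange in $\rho_1$.
The bound on $\gamma_v$ holds because $G$ has maximum degree at most $3$.
\end{proof}

For $v\in V_i$, define
\[
\delta_i=\frac12\Bigl(\sum_{j>i}|E_j|-\sum_{j<i}|E_j|\Bigr),
\qquad
\Delta(v^1)=2\lfloor\delta_i/2\rfloor,
\qquad
\Delta(v^0)=\Delta(v^1)-\gamma_v-1.
\]
The values of $\Delta$ are even, and $|\Delta(e)-\delta_i|\leq9$ for $e\in E_i$.
The scaffold will charge a mover $e$ an additional $\Delta(e)$ for choosing its second location.
By Lemma~\ref{lem:movers},
\begin{equation}\label{eq:independent}
\K(\tau_z)+\sum_v\Delta(v^{1-z_v})=\text{constant}+2\sum_{uv\text{ edge of }G}z_uz_v-\sum_vz_v.
\end{equation}
Removing one end of an induced edge from $\{v:z_v=1\}$ decreases the right-hand side.
Its nonconstant part therefore has minimum $-\alpha(G)$.

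\subsection{The scaffold}

Put $M=20d$.
A \emph{step} is a gap of $\rho_1$ or $\rho_2$, possibly at an end.
We also regard it as the function on $E$ that equals $1$ before the gap and $-1$ after it.
In particular, the constants $\pm1$ are steps.

The \emph{scaffold} $\cS$ will be a sequence of blocks, each of size between $M$ and $2M$ and each carrying a step.
In the final profile, the margin of a mover $e$ over a candidate with step $f$ will be $f(e)$.
Accordingly, at a gap $t$ of the block sequence, define the \emph{potential} $\Phi_e(t)$ to be the sum of $f(e)$ over all preceding candidates.
The scaffold is assembled from wells and walls.

\paragraph{Wells.}
Let $e,e'$ be the movers of a vertex $v\in V_i$, in $\rho_1$-order.
The \emph{switch} of $v$ consists of three blocks $A_vB_vC_v$ of size $M$.
The blocks $A_v,C_v$ carry the $\rho_1$-step immediately after $e$, and $B_v$ carries the $\rho_2$-step immediately after $e'$.
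These steps are negatives of each other on $E_i$, since $\rho_2$ reverses $\rho_1$ there.
The switch is followed by a \emph{spacer} block of size $2M$, carrying the $\rho_1$-step immediately after $e'$.
The \emph{well} of $V_i$ lists the switches and spacers of its vertices in home order.

An \emph{arrangement} of $\cS$ is obtained by permuting the three blocks within each switch.
Let $\beta_e$ be the smaller of the potentials of a mover $e$ at the two ends of its own switch.
This value does not depend on the arrangement.

\begin{lemma}\label{lem:well}
Let $e,e'$ be the movers of $v$, in $\rho_1$-order.
In every arrangement, the minima of $\Phi_e-\beta_e$ and $\Phi_{e'}-\beta_{e'}$ over the four gaps of their switch are, respectively,
\[
-M\,[B_v\text{ is first in the switch}]
\qquad\text{and}\qquad
-M\,[B_v\text{ is last in the switch}].
\]
At every other gap of their well, both functions are at least $M$.
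\end{lemma}

\begin{proof}
Passing $A_v,B_v,C_v$ changes $\Phi_e$ by $M,-M,M$ and changes $\Phi_{e'}$ by $-M,M,-M$.
This gives the first assertion.
Moving away from the switch in either direction, either mover alternately passes a spacer, which adds $2M$, and a switch, which adds $M,M,-M$ in some order.
\end{proof}

\paragraph{Walls.}
Call a function \emph{realizable} if it is written as a nonempty sum $\psi=\sum_fn_ff$ of steps with integer coefficients $n_f\geq M$.
Put $k=\sum_fn_f$.
Its \emph{wall} $\langle\psi\rangle$ consists of $2k$ candidates with step $1$, then $n_f$ candidates with each step $f$, and finally $2k$ candidates with step $-1$.
Each run is cut into blocks of size between $M$ and $2M$.
Passing the wall changes $\Phi_e$ by $\psi(e)$.
At each interior gap of the wall, $\Phi_e$ exceeds the smaller of its two end values by at least $M$.

A step is \emph{local} to a link $\ell$ if its gap lies within, or at an end of, the interval occupied by $X_\ell\cup Y_\ell$.

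\begin{lemma}\label{lem:steps}
If $f$ is local to $\ell$, then each of $2\one_{X_\ell}$ and $-2\one_{Y_\ell}$ is a sum of four steps, one of which is $f$.
Each of $\pm2\one_{X_\ell\cup Y_\ell}$ is a sum of two steps.
\end{lemma}

\begin{proof}
A local $\rho_2$-step cuts each of the lists $X_\ell,Y_\ell$ into a prefix and a suffix.
Add to it the two $\rho_1$-steps at these cuts.
The sum equals the $\rho_1$-step between $X_\ell$ and $Y_\ell$, and every local step occurs in such a triple.
Adding the $\rho_2$-step just after the link gives $2\one_{X_\ell}$; adding the one just before it gives $-2\one_{Y_\ell}$.
For the last assertion, add the steps just after the link in $\rho_1$ and $\rho_2$, or the two steps just before it.
\end{proof}

Put $\chi_i=1$ if $V_i$ is early and $\chi_i=-1$ if it is late.

\begin{lemma}\label{lem:scaffold}
In polynomial time, one can construct a positive integer $H=O(d^2)$ and a scaffold $\cS=\cS_1\cdots\cS_g$ with $O(d^3)$ candidates, where $\cS_i$ consists of a wall, the well of $V_i$, and another wall.
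In every arrangement, each mover $e\in E_i$ satisfies the following.
\begin{enumerate}
\item At the end of the scaffold, $\Phi_e=\Delta(e)+2H\chi_i$.
\item At every gap not interior to $\cS_i$, we have $\Phi_e\geq\beta_e+M^2$.
\item At every gap other than the four gaps of its own switch, $\Phi_e\geq\beta_e+M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_i$ be the sum of the steps of all candidates in the well of $V_i$, and put $\psi_i=\Delta\one_{E_i}-\omega_i$.
Split $\psi_i$ into one summand for each link of $V_i$, according to the assignment of the vertices.
Twice the indicator of an interval of $\rho_1$ is a difference of two steps.
On $E_i$, the function $\Delta$ is an even constant of size $O(d^2)$ plus bounded even deviations.
Hence the summand for $\ell$ is an integer combination $\sum_fa_ff$ of $O(d)$ steps local to $\ell$, with $\sum_f|a_f|=O(d^2)$.

For each $f$, add $|a_f|+M$ copies of a four-step sum containing $f$ from Lemma~\ref{lem:steps}.
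Use $2\one_{X_\ell}$ if $V_i$ is early and $-2\one_{Y_\ell}$ if it is late.
Then add at least $M$ further copies of one such sum, bringing the number of copies for this link to $H$.
This is possible when $H$ is a sufficiently large constant multiple of $d^2$.
It follows that $\psi_i+2H\chi_i\one_{E_i}$ is realizable, with coefficient sum $O(H)$ per link of $V_i$.

Let $T_i$ be the indicator of the union of $X_\ell\cup Y_\ell$ over the links of $V_i$.
The functions $\pm2HT_i$ are realizable within the same bound.
Define
\[
\cS_i=
\begin{cases}
\langle-2HT_i\rangle\ \ \text{well}\ \ \langle\psi_i+2H\one_{E_i}+2HT_i\rangle&\text{if $V_i$ is early},\\
\langle\psi_i-2H\one_{E_i}-2HT_i\rangle\ \ \text{well}\ \ \langle2HT_i\rangle&\text{if $V_i$ is late}.
\end{cases}
\]
The scaffold has $O(dH+mM)=O(d^3)$ candidates.
The total change across $\cS_i$ is $(\Delta+2H\chi_i)\one_{E_i}$, which proves (i).

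Consider the gaps in wells and at the ends of walls.
At these gaps, $\Phi_e$ differs from the sum of the displayed multiples of $H$ passed so far by at most some $\eta=O(d^2)$ independent of $H$.
For an early mover, this sum is $0$ before its own well, $-2H$ in that well, and at least $0$ afterwards.
For a late mover, it is at least $-2H$ before its own well, $-4H$ in that well, and $-2H$ afterwards.
Choose $H$ so that also $2H\geq2\eta+M^2$.
Then $\Phi_e\geq\beta_e+M^2$ at all these gaps outside the well of $e$.
The bound on interior gaps of walls gives (ii) and, together with Lemma~\ref{lem:well}, also (iii).
\end{proof}

\subsection{Construction of the three rankings}

Take two copies $\cL,\cR$ of $\cS$ and a block $Z_0$ of size $2H$.
Let $N_0=O(d^3)$ count their candidates together with the movers.
Add two blocks $Z_+,Z_-$ of size $4N_0$.

For $r\in\{1,2\}$, obtain $\rho_r^*$ from $\rho_r$ by inserting each block of $\cL$ or $\cR$ that carries a $\rho_r$-step at the gap of that step.
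Blocks in one gap are ordered arbitrarily, except that each $C_v$ immediately precedes the block $A_v$ of the same copy.
Let $L_r$ and $R_r$ list the blocks inserted from $\cL$ and $\cR$, respectively, in the reverse of their order in $\rho_r^*$, except that each pair $C_vA_v$ keeps its order.
Define
\begin{align*}
\pi_1&=R_2\ \rho_1^*\ L_2\ Z_+Z_0Z_-,\\
\pi_2&=Z_+Z_0Z_-\ R_1\ \rho_2^*\ L_1,\\
\pi_3&=\cL\ Z_-\ \rho_3^{\mathrm{late}}\ Z_0\ \rho_3^{\mathrm{early}}\ Z_+\ \cR,
\end{align*}
where $\rho_3^{\mathrm{late}}$ and $\rho_3^{\mathrm{early}}$ are the two parts of $\rho_3$.
Inside each block, $\pi_1,\pi_2$ use a common order and $\pi_3$ uses its reverse.

\begin{lemma}\label{lem:profile}
The profile is all-$2$-to-$1$ and has the following majority relations.
\begin{enumerate}
\item Within either copy of $\cS$, the arcs between blocks follow $\cS$, except that $C_v\to A_v$.
\item The margin of a mover $e$ over a scaffold candidate with step $f$ is $f(e)$.
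\item The arcs among the three $Z$-blocks follow the order $Z_+Z_0Z_-$, and their arcs with all other candidates follow $\pi_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
On two blocks of one copy, $\pi_1$ and $\pi_2$ disagree, except on the pairs $C_vA_v$, where both oppose $\pi_3$.
On a mover and a block carrying a $\rho_r$-step, the two rankings other than $\pi_r$ disagree.
On a $Z$-block and a candidate outside the $Z$-blocks, $\pi_1$ and $\pi_2$ disagree.
On two $Z$-blocks, they both oppose $\pi_3$.
This proves (i)--(iii) and shows that none of these pairs is unanimous.
Mover pairs and pairs inside blocks are split $2$-to-$1$ by construction.
Finally, $\pi_3$ places $\cL$ before $\cR$, whereas $\pi_2$ places all of $\cR$ before $L_1$ and $\pi_1$ places all of $\cR$ before $L_2$.
\end{proof}

\subsection{Normalization and proof of the lower bound}

\begin{lemma}\label{lem:normal}
Some optimal order consists of an arrangement of $\cL$, then $Z_+Z_0Z_-$, and then an arrangement of $\cR$, with each mover inserted at a gap of its own switch in one of the two copies.
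\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocks}, take an optimal order in which all blocks are consecutive.
It places $Z_+$ before $Z_-$, since otherwise exchanging them saves $16N_0^2$ and loses at most $8N_0^2$.
These two blocks divide the order into a left, a middle, and a right \emph{zone}.
The cost against $Z_\pm$ is smallest in the left zone for $\cL$, in the middle zone for $Z_0$, in the right zone for $\cR$, and in the two outer zones for a mover.
Any other zone costs a candidate at least $4N_0$ more, which exceeds the effect of all its other comparisons.
Hence all candidates lie in the stated zones.

Fix an outer zone.
Sort its blocks into an arrangement of $\cS$, preserving their relative order within each switch.
Keep the movers in their relative order, each preceded by the same number of blocks as before.
Let $I$ be the number of block pairs whose order changes.
By Lemma~\ref{lem:profile}(i), these pairs save at least $M^2I$.

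Let $k(t)$ count the blocks that are among the first $t$ before sorting but not afterwards, and put $k=\max_tk(t)$.
A mover at gap $t$ loses at most $4Mk(t)$.
Each block leaving the first $t$ places changes order with each block entering them, and a block moving $j$ places to the right passes at least $j$ blocks.
Thus
\[
I\geq k^2,
\qquad
I\geq\sum_tk(t).
\]
Optimality gives $M^2k^2\leq4Mkm$, so each mover loses at most $4Mk\leq16m$.

Call a mover $e\in E_i$ \emph{stray} if, after sorting, its gap is not interior to $\cS_i$.
Move each stray mover to the end of its switch where its potential is $\beta_e$.
By Lemma~\ref{lem:scaffold}(ii), this saves at least $M^2-m$.
Since $M^2\geq100m$, the saving exceeds that mover's loss from sorting.
The remaining movers at any one gap belong to a single group, so the movers that are not stray lose at most
\[
\sum_t2d\cdot4Mk(t)\leq8dMI
\]
in total.
As $8d<M$, the cost strictly decreases unless $I=0$ and no mover is stray.

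The optimal order thus already has these two properties.
If a mover lay outside its switch, then moving it there would save at least $M$ by Lemma~\ref{lem:scaffold}(iii).
It would pass only movers of its own group and lose less than $2d$, a contradiction.
\end{proof}

For orders of the form in Lemma~\ref{lem:normal}, all pairs between $\cL$ and $\cR$ have fixed cost.
Moving $e\in E_i$ from the start of $\cL$ to the start of $\cR$ changes its cost against the blocks by
\[
\bigl(\Delta(e)+2H\chi_i\bigr)+|Z_+|-\chi_i|Z_0|-|Z_-|=\Delta(e).
\]
Up to a constant, the cost of such an order is therefore $\K_1+\K_2$, where
\begin{align*}
\K_1&=\#\{\text{backward arcs within switches}\}+\sum_{e\in E}\bigl(\Phi_e(\text{gap of }e)-\beta_e\bigr),\\
\K_2&=(\text{cost of the mover pairs})+\sum_{e\text{ in the right zone}}\Delta(e).
\end{align*}

For $z\in\{0,1\}^V$, define $\sigma_z$ by placing $v^{z_v}$ in the left switch of $v$ and $v^{1-z_v}$ in the right switch.
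Let $e,e'$ again be the movers of $v$ in $\rho_1$-order.
Order the switch containing $e$ as $B_v\,e\,C_vA_v$ and the one containing $e'$ as $C_vA_v\,e'B_v$.
Each switch is a directed triangle of blocks, and both orders attain its minimum of $M^2$ backward arcs.
Every mover contributes $-M$ to $\K_1$.
Thus $\K_1(\sigma_z)$ does not depend on $z$, while $\K_2(\sigma_z)$ is given by~\eqref{eq:independent}.

\begin{lemma}\label{lem:value}
The optimal Kemeny score is $\K(\sigma_{\mathbf0})-\alpha(G)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:independent}, it suffices to show that some $\sigma_z$ is optimal.
Take an optimal order as in Lemma~\ref{lem:normal}, and let $t$ count the vertices whose movers lie in the same zone.
By Lemma~\ref{lem:well}, the two movers of such a vertex together contribute at least $-M$ to $\K_1$.
Hence $\K_1$ exceeds its common value on the orders $\sigma_z$ by at least $tM$.

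Put $y_e=-\frac12$ if $e$ is in the left zone and $y_e=\frac12$ otherwise, and write $y(S)=\sum_{e\in S}y_e$.
For $e\in E_i$ and $f\in E_j$ with $i<j$, the mover $f$ precedes $e$ exactly when $f$ is on the left and $e$ is on the right.
This pair costs a constant plus $w(e,f)(\frac12+y_e)(\frac12-y_f)$.
If all these margins were $-1$, the nonconstant terms would sum to
\[
\sum_{i<j}y(E_i)y(E_j)-\sum_i\delta_iy(E_i).
\]
By~\eqref{eq:mover-margin}, it follows that, up to a constant,
\[
\K_2=\frac12y(E)^2-\frac12\sum_iy(E_i)^2+\sum_i\sum_{e\in E_i}\bigl(\Delta(e)-\delta_i\bigr)y_e+J,
\]
where $J$ consists of the costs within groups and the corrections for pairs in $X_\ell\times Y_\ell$.
Moving one mover to its switch in the other zone changes the last three terms by at most $d$, $9$, and $6d$, respectively.
Their total change is thus at most $16d$.

Move one mover of each of the $t$ vertices in this way.
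Afterwards $y(E)=0$, so the first term has not increased, and $\K_2$ has increased by at most $16dt\leq tM$.
The movers now occur in some order $\tau_z$.
Resetting the switches as in $\sigma_z$ does not change $\K_2$.
The resulting order $\sigma_z$ therefore costs no more than the original optimal order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Membership in NP is immediate.
Given an $n$-vertex graph $F$ of maximum degree at most $3$, remove its isolated vertices and apply Lemma~\ref{lem:layout} and the construction above.
In polynomial time, this produces an all-$2$-to-$1$ profile on
\[
N=O(d^3)=O\bigl((n\log n)^{3/2}\bigr)
\]
candidates.
By Lemma~\ref{lem:value}, its optimal score is a computable integer minus $\alpha(F)$.
This proves NP-hardness.
Moreover, $N^{2/3}/\log N=O(n)$, so an algorithm with running time $2^{o(N^{2/3}/\log N)}$ would compute $\alpha(F)$ in time $2^{o(n)}$, contrary to ETH.
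\end{proof}

\section{Consequences and extensions}\label{sec:consequences}

\subsection{Winner, precedence, and recognition problems}

For three rankings, Madarasi~\cite{Mad} proved that the winner and precedence problems below are $\Theta_2^p$-complete and that the recognition problems are coNP-complete.

\begin{corollary}\label{cor:winner}
For three rankings, each of the following can be decided in time $2^{O(N^{2/3}\log^3N)}$: whether a given candidate is first in some or every optimal order; whether one given candidate precedes another in some or every optimal order; and whether a given order is optimal or uniquely optimal.
\end{corollary}

\begin{proof}
The optimal order $\sigma$ in Section~\ref{sec:algorithm} was arbitrary.
If at most two quotas are added to the initial task, the algorithm therefore finds an optimal order satisfying them whenever one exists.
Comparison with the unconstrained score detects this case.
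The quotas $(\{v\},\{1\},1)$ and $(\{v\},\{1\},0)$ settle the two winner problems.
To test whether $u$ can precede $v$, try the pair $(\{u\},\{1,\dots,t\},1)$, $(\{v\},\{1,\dots,t\},0)$ for every $t$.
To test whether an optimal order other than $\tau$ exists, try $(\{v\},\{\tau(v)\},0)$ for every $v$.
\end{proof}

\subsection{Classification by the number of rankings}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Adding an order and its reverse changes no margin.
It thus suffices to give reductions of linear size for $q=4$ and $q=5$.
Let $F$ have $n$ vertices and maximum degree at most $3$.

Karp's reduction~\cite{Karp} gives a digraph with $O(n)$ vertices and arcs whose minimum feedback arc set has size $n-\alpha(F)$.
Any loopless digraph with $a$ vertices and $b$ arcs yields four rankings on $a+2b$ candidates whose optimal score is a computable constant plus twice the minimum feedback arc set size~\cite[Section~5.2]{Mad}; see also~\cite{DKNS,BBD}.
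This settles $q=4$.

For $q=5$, give each vertex a triple of Boolean variables.
For each edge, match one variable from each end, using no variable twice.
Let $\Psi$ be the number of unequal pairs within triples, plus twice the number of matched pairs equal to $(1,1)$, minus the sum of the first variables of the triples.
Setting a nonconstant triple to zero decreases $\Psi$, so $\min\Psi=-\alpha(F)$.
Put $m=6n$, index the variables of each triple consecutively, and define
\[
\Theta(y)=\Psi(y_1,\dots,y_{3n})+\Psi(1-y_{3n+1},\dots,1-y_m)+\frac{Y(Y-1)}2,
\qquad
Y=\sum_{i=1}^my_i-3n.
\]
The last term is nonnegative and vanishes when the two halves of $y$ are complementary.
Hence $\min\Theta=-2\alpha(F)$.
Up to a constant, $\Theta=\sum_i\theta_iy_i+\sum_{i<j}\theta_{ij}y_iy_j$ with integer coefficients.
Here $\theta_i=-3n+O(1)$, while $\theta_{ij}$ is $-1$ within triples, $3$ on matched pairs, and $1$ otherwise.
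The even integers
\[
c_i=2\theta_i+2\sum_{j>i}\theta_{ij}
\]
therefore satisfy $|c_1|=O(n)$ and $|c_{i+1}-c_i|=O(1)$.

Create mover blocks $e_1,\dots,e_m$ of size $2$.
For $1\leq i<m$, create blocks $S_i,S_i'$ of size $M$ and a block $Z_i$ of size $M+(c_{i+1}-c_i)/2$.
Here $M\geq25$ is a constant large enough to make all sizes positive.
Add two blocks $Z_\pm$, whose sizes are chosen below.
Write $S=S_1\cdots S_{m-1}$, $S'=S_1'\cdots S_{m-1}'$, and $Z=Z_+Z_1\cdots Z_{m-1}Z_-$.
Let $E^*$ list the triples of mover blocks in decreasing order, each triple internally increasing.
Define
\begin{align*}
\pi_1&=e_1S_1S_1'\,e_2S_2S_2'\cdots e_m\ Z,\\
\pi_2&=Z\ S'\ E^*\ S,\\
\pi_3&=S\ Z_-\ e_mZ_{m-1}e_{m-1}\cdots Z_1e_1\ Z_+\ S',
\end{align*}
using a common order inside each block.
Let $\pi_4$ be any order of the blocks in which $e_j$ immediately precedes $e_i$ for each matched pair $i<j$.
Let $\pi_5$ reverse $\pi_4$ on all candidate pairs except those between two matched blocks.
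Then $w(e_i,e_j)=-\theta_{ij}$ for $i<j$, and all margins have absolute value at most $3$.
The margin of a mover over $S$ or $S'$ is $s_1$, and its margin over $Z$ is $s_3$.

For one member $e$ of $e_i$, consider the sum of $w(e,u)$ over all candidates $u$ in $S$ and $Z$.
Replacing $i$ by $i+1$ changes this sum by $2|Z_i|-2M=c_{i+1}-c_i$.
Choose $|Z_+|-|Z_-|$ so that the sum equals $c_1$ for $i=1$; it then equals $c_i$ for all $i$.
Both sizes can be taken to be $O(n)$ and at least four times the number of remaining candidates.
Thus $N=O(n)$.

Take an optimal order with consecutive blocks.
As in the first paragraph of the proof of Lemma~\ref{lem:normal}, $Z_+$ precedes $Z_-$, the sequence $S$ lies in the left zone, the blocks $Z_i$ lie in the middle zone, $S'$ lies in the right zone, and the movers lie in the outer zones.
The last two rankings cancel on every pair involving $S$ or $S'$.
By~\eqref{eq:swap}, both sequences therefore occur in their defining order.

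The home of $e_i$ in either outer zone is the gap after the first $i-1$ blocks of $S$ or $S'$.
Suppose that $e_i$ lies $h_i$ gaps from home.
Moving all mover blocks home saves $2M\sum_ih_i$ against $S$ and $S'$.
Two mover blocks change order only if $|i-j|\leq h_i+h_j$.
Charging such a pair to its larger displacement shows that there are at most $4\sum_ih_i$ of them, and each loses at most $12$.
Since $M\geq25$, all mover blocks are already at home.

Let $y_i=1$ if $e_i$ is in the right zone, and let $y_i=0$ otherwise.
Every $y\in\{0,1\}^m$ arises from an order of this form, and the middle zone can be optimized independently of $y$.
All margins within $Z$ favor its defining order, so the cost is a computable constant plus
\[
2\sum_ic_iy_i-4\sum_{i<j}\theta_{ij}y_i(1-y_j)
=4\sum_i\theta_iy_i+4\sum_{i<j}\theta_{ij}y_iy_j.
\]
The optimal score is thus a computable constant minus $8\alpha(F)$.
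\end{proof}

\section{Conclusion}

For a fixed number $q$ of rankings, Kemeny aggregation has three regimes under ETH.
It takes polynomial time for $q\leq2$, time $2^{N^{2/3+o(1)}}$ for $q=3$, and time $2^{\Theta(N)}$ for $q\geq4$.
The middle regime persists on all-$2$-to-$1$ profiles, and hence for minimum feedback arc set in tournaments presented by such profiles.
The exponents in the two parts of Theorem~\ref{thm:main} differ by a factor of $\log^4N$, and we leave the exact logarithmic factor open.

\end{document}
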